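\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defi}[1]{\emph{\textbf{#1}}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Acl}{\mathcal{A}^{2,cl}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Null}{\mathbf{Null}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\QC}{\mathbf{QC}}
\newcommand{\Crit}{\mathbf{Crit}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{RQ}[Th]{Remark}

\title{The Lagrangian Fibration on a Derived Intersection as a Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

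\begin{document}
\maketitle

\begin{abstract}
Grataloup proved that two Lagrangian sections of an $n$-shifted Lagrangian
fibration $Y \to X$ intersect in an $(n-1)$-shifted Lagrangian fibration over
$X$. We give a short proof which uses no theorem on Lagrangian intersections.
The fibration structure is obtained as a residue. It is non-degenerate because
taking residues commutes with taking the component of a $2$-form that pairs the
fibers with the base.
\end{abstract}

\tableofcontents

\section{Introduction}

Many shifted symplectic stacks are derived intersections. If $L_1$ and $L_2$ are
Lagrangian in an $n$-shifted symplectic stack $Y$, then $Z = L_1 \times_Y L_2$
carries an $(n-1)$-shifted symplectic form, the residue of the form on $Y$
(Theorem 2.9 in \cite{PTVV}). Derived critical loci and twisted cotangent
bundles are of this kind. In both cases there is also a Lagrangian fibration
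$Y \to X$ such that the maps $L_i \to X$ are equivalences. The main theorem of
Grataloup's paper \cite{Gra} (Theorem 3.5 there) states that, under these
hypotheses, the projection $P : Z \to X$ is again a Lagrangian fibration. We
know of two proofs:

\begin{itemize}
\item The original one (see also Section 2.2.2 in \cite{GraT}) starts from the
intersection theorem of \cite{PTVV} and constructs an isotropic fibration
structure on $P$. It then builds an equivalence
$\Tt_{Z/X} \to P^*\Ll_X[n-1]$ separately, with the help of a self-duality of
$\Tt_{L_i/X}$. Finally, it uses a three-dimensional diagram to identify this
equivalence with the map defined by the isotropic structure.

\item Safronov proves a more general statement, in which the $L_i$ carry
fibrations of their own (Theorem 1.14 in \cite{Saf}). For sections, the argument
amounts to viewing $Y$, $L_1 \times X$ and $L_2 \times X$ as three Lagrangians
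in $Y \times X$ relative to $X$, and applying a relative version of Ben-Bassat's
triple intersection theorem (Theorem 3.1 in \cite{BB}). The deduction is brief,
and the work lies in that theorem. Its proof fills a hexagon of homotopies,
applies the theorem of \cite{PTVV} to the three pairwise intersections, and
compares two four-term resolutions. The same relative point of view on
Lagrangian fibrations is taken in Section 2.4 of \cite{Park} and Section 1.5 of
\cite{PY}.
\end{itemize}

In this paper we prove the full statement directly from the definitions
(Theorem \ref{Th_Main}). We apply the residue construction to the symplectic
form \emph{together with} its trivialisation along the fibers. Non-degeneracy of
such a pair on $q : W \to X$ depends only on a section of
$\Ll_{W/X} \otimes q^*\Ll_X[n]$, which we call its mixed component. The mixed
component is natural in $W$, so it commutes with residues. Its second factor
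comes from $X$, so its residue is computed on the first factor alone, by the
base change equivalence $\Ll_{Y/X}|_Z \simeq \Ll_{Z/X}[-1]$.

A single naturality diagram therefore gives both the structure and its
non-degeneracy, and no two maps have to be identified afterwards. We need
neither the double nor the triple intersection theorem, and we never use the
non-degeneracy of the two Lagrangians. That $Z$ is symplectic is part of our
conclusion.

The ingredients come from earlier work. The residue of a closed form is defined
in \cite{PTVV}. The vanishing of relative forms on $L_i$ is used in \cite{Gra},
where the equivalence \eqref{Eq_Formula} below also appears. Lemma
\ref{Lem_Criterion} is a form of Calaque's Lemma 1.3 in \cite{Cal} and is
classical for smooth varieties (see Proposition 3.11 in \cite{Sac}); we include
its proof. Calaque also uses a naturality property of the mixed component to
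treat cotangent stacks (Section 2.2.2 in \cite{Cal}). Our contribution is to
take the residue of the pair and to commute it with the mixed component.

Section \ref{Sec_Background} contains the definitions and two elementary lemmas.
In Section \ref{Sec_Main} we define residues and prove the theorem. Section
\ref{Sec_Examples} illustrates it on derived critical loci.

\paragraph{Notation:}
\begin{itemize}
\item The ground field $k$ has characteristic $0$. A stack is a derived Artin
stack locally of finite presentation over $k$, as in \cite{HAGII}. Its cotangent
complex $\Ll$ is perfect, with dual $\Tt$.
\item Functors, diagrams and limits are understood in the $\infty$-categorical
sense. Fibers and loop spaces $\Omega$ are taken at the base point $0$.
\item For $E$ in the stable $\infty$-category $\QC(W)$ of quasi-coherent
complexes on $W$, we write $\Gamma(W,E)$ for the pointed space
$\Map(\Oo_W,E)$. If $E$ is perfect, we identify sections of $E \otimes E'$ with
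morphisms $E^\vee \to E'$.
\item We do not record the universal signs produced by moving a shift past a
dual or a tensor factor. They do not affect invertibility.
\end{itemize}

\section{Derived Symplectic Geometry over a Base}
\label{Sec_Background}

\subsection{Shifted Symplectic and Lagrangian Structures}

A morphism of stacks $W \to B$ has a relative de Rham complex $\DR(W/B)$, which
is a graded mixed complex functorial in the morphism (see \cite{CPTVV}). Its
part of weight $p$ is naturally the complex of derived global sections of
$\Lambda^p \Ll_{W/B}[-p]$ (Proposition 1.14 in \cite{PTVV}, and Theorem 2.6 in
\cite{CS} for the relative case). The space $\Acl(W/B,n)$ of relative closed
$2$-forms of degree $n$ is the space of cocycles of degree $n+2$ in the product
of the weights $p \geq 2$, with its total differential. We omit $B$ when it is
$\mathrm{Spec}(k)$. We use two consequences of this description:

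\begin{itemize}
\item If $\Ll_{W/B} \simeq 0$, then $\Acl(W/B,n)$ is contractible.
\item The projection to weight $2$, followed by the antisymmetrisation
$\Lambda^2 E \to E \otimes E$, gives a map, natural in $W \to B$,
\[ \Acl(W/B,n) \longrightarrow \Gamma(W, \Ll_{W/B} \otimes \Ll_{W/B}[n]). \]
We write $\omega^\flat : \Tt_{W/B} \to \Ll_{W/B}[n]$ for the image of $\omega$.
\end{itemize}

\begin{Def}[\cite{PTVV}]
A form $\omega \in \Acl(Y,n)$ is \defi{$n$-shifted symplectic} if $\omega^\flat$
is an equivalence. An \defi{isotropic structure} on $f : L \to Y$ is a path
$\gamma$ from $f^*\omega$ to $0$ in $\Acl(L,n)$. It is \defi{Lagrangian} if it
makes $\Tt_L \to f^*\Tt_Y \to \Ll_L[n]$ a fiber sequence.
\end{Def}

\subsection{Lagrangian Fibrations and Mixed Components}

Fix a stack $X$. Every stack $q : W \to X$ over $X$ has a fiber sequence,
functorial in $W$,
\begin{equation}
\label{Eq_Cotangent}
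q^*\Ll_X \longrightarrow \Ll_W \longrightarrow \Ll_{W/X}.
\end{equation}

\begin{Def}[Lagrangian Fibrations, \cite{Cal}, \cite{Gra}]
The space of \defi{isotropic fibrations} of degree $n$ on $q$ is
\[ \Ii(W,n) := \fib\left( \Acl(W,n) \to \Acl(W/X,n) \right). \]
Its points are pairs $(\omega,h)$, where $\omega$ is a closed $2$-form, possibly
degenerate, and $h$ is a path from $\omega_{/X}$ to $0$. Such a pair is a
\defi{Lagrangian fibration} if $\omega$ is symplectic and $h$ makes the
following a fiber sequence:
\begin{equation}
\label{Eq_LagFib}
\Tt_{W/X} \longrightarrow \Tt_W \simeq \Ll_W[n] \longrightarrow \Ll_{W/X}[n].
\end{equation}
\end{Def}

Since we allow degenerate forms, $\Ii(-,n)$ is a contravariant functor on stacks
over $X$. The map $\Ll_W \otimes \Ll_W \to \Ll_{W/X} \otimes \Ll_{W/X}$ factors
through $\Ll_{W/X} \otimes \Ll_W$, so we have a commutative square, natural
in $W$:
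\begin{equation}
\label{Dia_Mixed}
\begin{tikzcd}
\Acl(W,n) \arrow[r] \arrow[d] & \Gamma(W, \Ll_{W/X} \otimes \Ll_W[n]) \arrow[d] \\
\Acl(W/X,n) \arrow[r] & \Gamma(W, \Ll_{W/X} \otimes \Ll_{W/X}[n])
\end{tikzcd}
\end{equation}

\begin{Def}[Mixed Component]
The \defi{mixed component} is the natural transformation obtained by taking
vertical fibers in Diagram \eqref{Dia_Mixed} and using \eqref{Eq_Cotangent}:
\[ \alpha : \Ii(W,n) \longrightarrow \Gamma(W, \Ll_{W/X} \otimes q^*\Ll_X[n])
= \Map(\Tt_{W/X}, q^*\Ll_X[n]). \]
\end{Def}

\begin{RQ}
\label{RQ_Loops}
As $n$ varies, the squares \eqref{Dia_Mixed} are the spaces underlying the
shifts of one square of complexes. Looping the square of degree $n$ therefore
gives the square of degree $n-1$. Hence $\Omega\,\Ii(W,n) \simeq \Ii(W,n-1)$,
compatibly with $\alpha$ and with the projection to closed forms.
\end{RQ}

\begin{Lem}
\label{Lem_Criterion}
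A pair $(\omega,h) \in \Ii(W,n)$ is a Lagrangian fibration if and only if
$\alpha(\omega,h)$ is an equivalence.
\end{Lem}

\begin{proof}
Let $j : \Tt_{W/X} \to \Tt_W$ and $r : \Ll_W[n] \to \Ll_{W/X}[n]$ be the natural
maps. The top arrow of \eqref{Dia_Mixed} sends $\omega$ to $\omega^\flat j$, and
the bottom arrow sends $h$ to a null-homotopy of $r \omega^\flat j$. This
null-homotopy extends $\omega^\flat$ to a morphism of fiber sequences:
\[ \begin{tikzcd}
\Tt_{W/X} \arrow[r, "j"] \arrow[d, "a"'] & \Tt_W \arrow[r] \arrow[d, "\omega^\flat"]
  & q^*\Tt_X \arrow[d, "b"] \\
q^*\Ll_X[n] \arrow[r] & \Ll_W[n] \arrow[r, "r"] & \Ll_{W/X}[n]
\end{tikzcd} \]
Here $a$ is the resulting lift of $\omega^\flat j$, that is,
$a = \alpha(\omega,h)$. The map $b$ is the resulting factorisation of
$r\omega^\flat$. As a section of $q^*\Ll_X \otimes \Ll_{W/X}[n]$, it is thus
given by the construction of $\alpha$ with the two tensor factors exchanged.
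Exchanging the factors changes $\Lambda^2 E \to E \otimes E$ by a sign,
functorially in $E$, so $b \simeq \pm a^\vee[n]$.

It follows that if $a$ is an equivalence, then so are $b$ and $\omega^\flat$.
Either condition of the lemma therefore implies that $\omega$ is symplectic. In
that case $a$ is the comparison map from $\Tt_{W/X}$ to the fiber of the second
arrow in \eqref{Eq_LagFib}, so the two conditions agree.
\end{proof}

\subsection{Relative Cotangent Complexes of Fiber Products}

From now on we consider a Cartesian square of stacks over $X$:
\begin{equation}
\label{Dia_Square}
\begin{tikzcd}
Z \arrow[r, "p_1"] \arrow[d, "p_2"'] & L_1 \arrow[d, "f_1"] \\
L_2 \arrow[r, "f_2"] & Y
\end{tikzcd}
\end{equation}
The structure maps of $Y$ and $Z$ are denoted $\pi : Y \to X$ and $P : Z \to X$.
We write $(-)|_Z$ for the pull-back to $Z$ from any of the four vertices.

\begin{Lem}
\label{Lem_Theta}
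The following square is Cartesian in $\QC(Z)$:
\begin{equation}
\label{Dia_CotangentSquare}
\begin{tikzcd}
\Ll_{Y/X}|_Z \arrow[r] \arrow[d] & \Ll_{L_1/X}|_Z \arrow[d] \\
\Ll_{L_2/X}|_Z \arrow[r] & \Ll_{Z/X}
\end{tikzcd}
\end{equation}
In particular, if $\Ll_{L_1/X}$ and $\Ll_{L_2/X}$ vanish, it defines an
equivalence
\[ \theta : \Ll_{Y/X}|_Z \longrightarrow 0 \times_{\Ll_{Z/X}} 0 = \Ll_{Z/X}[-1]. \]
\end{Lem}

\begin{proof}
The induced map on horizontal cofibers is $p_1^*\Ll_{L_1/Y} \to \Ll_{Z/L_2}$. It
is an equivalence because relative cotangent complexes commute with base change
(Section 1.4.1 in \cite{HAGII}). As $\QC(Z)$ is stable, the square is Cartesian.
\end{proof}

\section{Symplectic Geometry of Intersections of Sections}
\label{Sec_Main}

\subsection{The Residue of a Square}

\begin{Def}[Residue]
\label{Def_Residue}
Let $S$ be any commutative square of pointed spaces, with vertices labelled as
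follows:
\[ \begin{tikzcd}
S(Y) \arrow[r] \arrow[d] & S(L_1) \arrow[d] \\
S(L_2) \arrow[r] & S(Z)
\end{tikzcd} \]
Set $\Null(S) := \fib\left( S(Y) \to S(L_1) \times S(L_2) \right)$. The
comparison map $S(Y) \to S(L_1) \times_{S(Z)} S(L_2)$ lies over
$S(L_1) \times S(L_2)$. The \defi{residue} is the map it induces on fibers:
\[ R_S : \Null(S) \longrightarrow \Omega S(Z). \]
\end{Def}

The residue is natural in $S$, because it is built from limits. If $S(L_1)$ and
$S(L_2)$ are contractible, then $\Null(S) \simeq S(Y)$ and $R_S$ is the
comparison map itself.

\begin{RQ}
\label{RQ_PTVV}
Take for $S$ the value of $\Acl(-,n)$ on the square \eqref{Dia_Square}. A point
of $\Null(S)$ is a closed form $\omega$ on $Y$ with null-homotopies $\gamma_i$
of $f_i^*\omega$. Its residue is the loop
\[ 0 \overset{p_1^*\gamma_1}{\sim} p_1^*f_1^*\omega \simeq p_2^*f_2^*\omega
\overset{p_2^*\gamma_2}{\sim} 0. \]
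This is the definition of the closed form
$R(\omega,\gamma_1,\gamma_2) \in \Acl(Z,n-1)$ used in \cite{PTVV} and
\cite{Gra}.
\end{RQ}

\subsection{The Lagrangian Fibration on the Intersection}

\begin{Th}[Grataloup]
\label{Th_Main}
Let $(Y,\omega)$ be an $n$-shifted symplectic stack, $h$ a Lagrangian fibration
structure on $\pi : Y \to X$, and $\gamma_i$ a Lagrangian structure on
$f_i : L_i \to Y$ for $i = 1,2$. Assume that each $\pi \circ f_i$ is an
equivalence, or only that $\Ll_{L_i/X} \simeq 0$.

Then $\omega_Z = R(\omega,\gamma_1,\gamma_2)$ is an $(n-1)$-shifted symplectic
form on $Z = L_1 \times_Y L_2$, and $P : Z \to X$ has a canonical Lagrangian
fibration structure $h_Z$ for this form. Moreover, with
$\alpha_\pi = \alpha(\omega,h)$, the mixed component
$\alpha_P = \alpha(\omega_Z,h_Z)$ is the composition
\begin{equation}
\label{Eq_Formula}
\Tt_{Z/X} \xrightarrow{\ \theta^\vee[-1]\ } \Tt_{Y/X}|_Z[-1]
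\xrightarrow{\ \alpha_\pi|_Z[-1]\ } P^*\Ll_X[n-1].
\end{equation}
\end{Th}

\begin{proof}
Letting $W$ run through the vertices of \eqref{Dia_Square}, define three squares
of pointed spaces:
\begin{gather*}
A(W) = \Acl(W,n), \qquad I(W) = \Ii(W,n), \\
M(W) = \Gamma\left(Z, \Ll_{W/X}|_Z \otimes P^*\Ll_X[n]\right).
\end{gather*}
Forgetting the path gives a morphism of squares $I \to A$. Taking the mixed
component and pulling it back to $Z$ gives a morphism of squares $I \to M$. By
naturality of the residue and Remark \ref{RQ_Loops}, the following diagram
commutes:
\begin{equation}
\label{Dia_Main}
\begin{tikzcd}
\Null(A) \arrow[d, "R_A"'] & \Null(I) \arrow[l] \arrow[r] \arrow[d, "R_I"]
  & \Null(M) \arrow[d, "R_M"] \\
\Acl(Z,n-1) & \Ii(Z,n-1) \arrow[l] \arrow[r, "\alpha"]
  & \Gamma(Z, \Ll_{Z/X} \otimes P^*\Ll_X[n-1])
\end{tikzcd}
\end{equation}

\emph{The left square gives the structure.} The spaces $\Acl(L_i/X,n)$ are
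contractible, so the maps $I(L_i) \to A(L_i)$ are equivalences. Therefore
\begin{equation}
\label{Eq_Data}
\Null(I) \simeq \fib\left( I(Y) \to A(L_1) \times A(L_2) \right)
\simeq I(Y) \times_{A(Y)} \Null(A),
\end{equation}
and the given data $x = (\omega,h,\gamma_1,\gamma_2)$ form a point of
$\Null(I)$. By the left square and Remark \ref{RQ_PTVV}, the closed form
underlying $R_I(x)$ is $\omega_Z$. We define $h_Z$ by
$R_I(x) = (\omega_Z,h_Z)$.

\emph{The right square gives non-degeneracy.} The square $M$ is the image of
\eqref{Dia_CotangentSquare} under the functor
$\Gamma(Z, - \otimes P^*\Ll_X[n])$, which preserves finite limits. Hence the
spaces $M(L_i)$ are contractible, $\Null(M) \simeq M(Y)$, and $R_M$ is the image
under this functor of the comparison map $\theta$ of Lemma \ref{Lem_Theta}. The
point $x$ is sent to $\alpha_\pi|_Z \in M(Y)$, so the right square reads
\[ \alpha_P \simeq (\theta \otimes \Id)(\alpha_\pi|_Z). \]
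In terms of morphisms, this is \eqref{Eq_Formula}. Now $\theta$ is an
equivalence by Lemma \ref{Lem_Theta}, and $\alpha_\pi$ is one by Lemma
\ref{Lem_Criterion}. Thus $\alpha_P$ is an equivalence. By Lemma
\ref{Lem_Criterion} again, $\omega_Z$ is symplectic and $(\omega_Z,h_Z)$ is a
Lagrangian fibration.
\end{proof}

\begin{RQ}
The proof also gives the version of the theorem for spaces of structures (Remark
3.6 in \cite{Gra}). By \eqref{Eq_Data}, the space of quadruples
$(\omega,h,\gamma_1,\gamma_2)$ satisfying the hypotheses is a union of connected
components of $\Null(I)$. We have shown that $R_I$ maps it to the space of
$(n-1)$-shifted Lagrangian fibrations on $P$. The left square of
\eqref{Dia_Main} says that this map lifts the residue of symplectic forms.
\end{RQ}

\begin{RQ}
We used the $\gamma_i$ only as isotropic structures. This shortens the proof but
does not add generality, since their non-degeneracy is automatic here (compare
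Lemma 1.9 in \cite{PY}). The case where the maps $L_i \to X$ are \'etale is also
covered by \cite{Saf}.
\end{RQ}

\section{Examples}
\label{Sec_Examples}

\subsection{Zero Loci of Closed 1-Forms}

For any stack $X$, the projection $\pi : T^*[n]X \to X$ is a Lagrangian
fibration, and a closed $1$-form $\eta$ of degree $n$ defines a Lagrangian
section of it (Section 2 in \cite{Cal}). Applying Theorem \ref{Th_Main} to
$\eta$ and to the zero section shows that the derived zero locus of $\eta$ is an
$(n-1)$-shifted Lagrangian fibration over $X$. For $n = 1$ these are the twisted
cotangent bundles. For $n = 0$ and $\eta = df$, with $f : X \to \Aa^1_k$, we get
the Lagrangian fibration $\Crit(f) \to X$. Formula \eqref{Eq_Formula} expresses
its mixed component through that of $T^*X$, as in Proposition 3.13 of
\cite{Gra}.

\subsection{A Derived Critical Locus in Coordinates}

Let $X = \Aa^m_k$ and $Y = T^*X$, with $\omega = \sum_i dy_i \wedge dx_i$ in the
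coordinates $x_i$ of the base and $y_i$ of the fibers. Then
$\alpha_\pi = \sum_i dy_i \otimes dx_i$. Resolve the zero section by
$k[x,y,\xi]$, where $\xi_i$ has degree $-1$ and $\delta\xi_i = y_i$. This
presents $Z = \Crit(f)$ by $k[x,\xi]$ with $\delta \xi_i = \partial_i f$.

The cotangent complex of the resolution relative to $X$ is the acyclic complex
$d\xi_i \mapsto dy_i$. Up to sign, $\theta$ therefore sends $dy_i$ to $d\xi_i$,
and Theorem \ref{Th_Main} gives
\[ \alpha_P = \sum_i d\xi_i \otimes dx_i . \]
This agrees with the usual expression $\sum_i d\xi_i \wedge dx_i$ for
$\omega_Z$. The function $f$ enters through the connecting map
$P^*\Tt_X[-1] \to \Tt_{Z/X}$, which sends $\partial_{x_j}$ to
$\sum_i (\partial_i\partial_j f)\, \partial_{\xi_i}$. Composing it with
$\alpha_P$ gives the Hessian of $f$, in accordance with Section 4.2 of
\cite{Gra}.

\end{document}
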